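\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theorem0}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title[Optimal degree bounds for contraction ideals]{Optimal degree bounds for Gr\"obner bases of contraction ideals}
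\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen Shibuta's theorem on initial ideals of contraction ideals. If a standard graded algebra of dimension $n$ is defined by an ideal with a square-free initial ideal of degree at most $m$, then the ideal of its $d$-th Veronese subring has a square-free initial ideal of degree at most $\max\{2,\min\{m,n+2-d\}\}$. This bound is optimal for all $d$, $m$ and $n$. As applications, we answer a question of Shibuta and show that every lattice polytope has a dilation with a regular unimodular flag triangulation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is a field, $\N=\{0,1,2,\dots\}$ and $[s]=\{1,\dots,s\}$. For a finite set $X$ and $u\in\N^X$, let $|u|$ be the sum of the entries of $u$ and $F(u)$ its support, and let $\N^X_d=\{u\mid |u|=d\}$. The unit vectors are $e_i$, and $e_F=\sum_{i\in F}e_i$. The \emph{degree} $\delta(J)$ of a monomial ideal $J$ is the largest degree of a minimal generator, with $\delta(0)=0$. We call $J$ \emph{quadratic} if $\delta(J)\le2$. Initial ideals are taken with respect to term orders, without any change of coordinates.

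Square-free initial ideals of toric ideals correspond to regular unimodular triangulations, and a quadratic initial ideal gives the Koszul property. It is therefore useful to have constructions that produce ideals with both properties.

Let $S=K[y_1,\dots,y_s]$. A finite set $\A\subset\N^s$ defines the monomial homomorphism
\[
\phi_\A\colon K[x_u\mid u\in\A]\to S,\qquad x_u\mapsto y^u,
\]
with image $K[\A]$ and kernel $P_\A$. For $\A=\N^s_d$ we write $\phi_d$. Suppose that $S$ is $\Z^p$-graded, with homogeneous variables. We say that $\A$ is \emph{admissible} if it generates the monoid $\{u\in\N^s\mid \deg y^u\in\HH\}$ for some submonoid $\HH\subset\Z^p$. Shibuta \cite[Theorem 1]{Sh10} proved the following for admissible $\A$ and graded $I\subset S$. If $I$ and $P_\A$ have initial ideals that are of degree at most $m$, or square-free, then the contraction ideal $\phi_\A^{-1}(I)$ has an initial ideal of the same kind.

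In that theorem the bound $m$ never decreases. We determine how far it decreases when $\A$ is replaced by the set $d\A$ of sums of $d$ elements of $\A$. The case $d=1$ of the next theorem is Shibuta's theorem for homogeneous contractions.

\begin{theorem0}[Theorem \ref{main}]\label{thm1}
Let $\A$ be admissible, and let $I\subsetneq S$ be a $\Z^p$-graded ideal such that $\phi_\A^{-1}(I)$ is homogeneous in the usual sense. Put $n=\dim K[\A]/(I\cap K[\A])$, and let $d\ge1$.
\begin{enumerate}
\item If $I$ and $P_\A$ have square-free initial ideals of degree at most $m$, then $\phi_{d\A}^{-1}(I)$ has a square-free initial ideal of degree at most
\[
\max\{2,\ \min\{m,\ n+2-d\}\}.
\]
In particular, it has a square-free quadratic initial ideal for every $d\ge n$.
\item If $I$ and $P_\A$ have arbitrary initial ideals of degree at most $m$, then $\phi_{d\A}^{-1}(I)$ has an initial ideal of degree at most $\max\{2,\min\{m,\rho+2-d\}\}$, where $\rho$ is an explicit number independent of $d$.
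\end{enumerate}
\end{theorem0}

The bound cannot be improved for any value of the parameters. This is so already when $\A$ consists of the unit vectors, and even if one allows initial ideals that are not square-free.

\begin{theorem0}[Theorem \ref{optimal}]\label{thm2}
For all $d\ge1$, $m\ge2$ and $n\ge1$, there is a square-free monomial ideal $I$ in a polynomial ring $S$, with $\delta(I)\le m$ and $\dim S/I\le n$, such that every initial ideal of $\phi_d^{-1}(I)$ has degree at least $\max\{2,\min\{m,n+2-d\}\}$.
\end{theorem0}

We compare these results with earlier work on Veronese subrings. Eisenbud--Reeves--Totaro \cite{ERT} obtained the bound $\max\{2,\lceil\reg(I)/d\rceil\}$ over infinite fields, after a generic change of coordinates. Such a change does not preserve binomial ideals or square-free initial ideals. In the given coordinates, Shibuta \cite{Sh09} obtained a quadratic initial ideal for $d\ge s(a+1)/2$, where $a$ is the largest exponent in a minimal generator of an initial ideal of $I$. A bound of this kind is stated without proof in \cite{ERT}. Shibuta's quadratic initial ideal is not square-free. Conversely, the square-free initial ideals of \cite{BR} and \cite{Sh10} are not quadratic in general.

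The last remark of \cite{Sh09} asks whether both properties can be achieved together when $I$ has a square-free initial ideal. Theorems \ref{thm1} and \ref{thm2} answer this question: they can for all $d\ge\dim S/I$, and this threshold is sharp, even for ideals generated by cubic monomials. Theorem \ref{general} also improves the bound $s(a+1)/2$ for arbitrary initial ideals.

Our construction works for nested configurations as well. When the entries of the outer configuration are large enough, it removes the degree hypothesis on the inner configurations from \cite{AHOT}, \cite{OH} and \cite[Theorem 2]{Sh10}; see Corollary \ref{nestedcor}.

For lattice polytopes, dilation is known to preserve the existence of regular unimodular triangulations, and of flag ones \cite{HPPS}. We show that dilation also creates the flag property. This strengthens the Knudsen--Mumford--Waterman theorem \cite{KKMS}.

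\begin{theorem0}[Theorem \ref{polytope}]\label{thm3}
If a lattice polytope $Q$ has a regular unimodular triangulation, then $dQ$ has a regular unimodular flag triangulation for every $d\ge\dim Q+1$. Consequently, every lattice polytope has a dilation with a regular unimodular flag triangulation.
\end{theorem0}

A small example shows the idea. Let $I=\langle y_1y_2y_3y_4\rangle$, so that $n=3$, and let $d\ge3$. For the sorting order of \cite[Chapter 14]{St}, the product of the three variables mapping to $y_1^{d-1}y_2$, $y_1^{d-1}y_3$ and $y_1^{d-1}y_4$ is a minimal generator of the initial ideal of $\phi_d^{-1}(I)$, however large $d$ is. Our order first gathers as many different variables as possible in one factor. It rewrites
\[
(y_1^{d-1}y_2)(y_1^{d-1}y_3)\quad\text{as}\quad (y_1^{d-2}y_2y_3)(y_1^d),
\]
so the cubic is no longer a minimal generator. Only the repeated variables are then sorted. The first step is a variant of the greedy orders of \cite{ERT} and \cite{Sh09}. It produces nested supports, as in barycentric and antiprism subdivisions \cite{ABJ}. The second step is a variant of sorting, which was used for nested configurations in \cite{AHOT} and \cite{OH}.

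\section{Preliminaries on Gr\"obner bases}
We refer to \cite{St} for the basic theory. The \emph{fiber} of a monomial $M$ under $\phi_\A$ is the set of monomials with the same image as $M$. For a term order $\prec$, we call $M$ \emph{standard} if $M\notin\ini_\prec(P_\A)$. This holds exactly when $M$ is the least element of its fiber.

The next lemma contains the argument of \cite[Section 3]{Sh10}; for Veronese subrings see also \cite{ERT}. We include a proof because we need the precise form.

\begin{Lemma}\label{contraction}
Let $\A$ be admissible, $I\subsetneq S$ a graded ideal and $J=\ini_<(I)$. Let $\prec$ be a term order on $K[x_u\mid u\in\A]$. Let $\prec'$ be the term order that compares images under $\phi_\A$ by $<$ and breaks ties by $\prec$. Then a monomial $M$ lies outside $\ini_{\prec'}(\phi_\A^{-1}(I))$ if and only if $M$ is standard and $\phi_\A(M)\notin J$.
\end{Lemma}
\begin{proof}
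If $M$ is not standard, then it is the initial term of a binomial in $P_\A$. If $\phi_\A(M)\in J$, choose a $\Z^p$-homogeneous $f\in I$ with initial term $\phi_\A(M)$. The other monomials of $f$ have the same degree, so they are images of monomials. Hence $f$ has a preimage with initial term $M$.

Conversely, suppose that $M$ is standard and is the initial monomial of some $f\in\phi_\A^{-1}(I)$. All other monomials of $f$ have images smaller than $\phi_\A(M)$. So $\phi_\A(M)$ is the initial monomial of $\phi_\A(f)\in I$, and it lies in $J$.
\end{proof}

Call a standard monomial \emph{critical} if its image lies in $J$ but the image of no proper divisor does. By Lemma \ref{contraction}, each minimal generator of $\ini_{\prec'}(\phi_\A^{-1}(I))$ is either a minimal generator of $\ini_\prec(P_\A)$ or critical.

Let $M=x_{u_1}\cdots x_{u_k}$ be critical, and let $y^b$ be a minimal generator of $J$ dividing $\phi_\A(M)$. For each $j$ there is an index $c_j$ with
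\begin{equation}\label{private}
\Bigl(\sum_{l\ne j}u_l\Bigr)_{c_j}<b_{c_j},\qquad\text{and hence}\qquad (u_j)_{c_j}>0 .
\end{equation}
Thus the degree of $\gcd(y^b,y^{u_1+\dots+u_j})$ strictly increases with $j$, and $k\le\delta(J)$. If $J$ is square-free, then $c_j$ lies in $F(u_j)$ and in no other $F(u_l)$, so $M$ is square-free. These two observations give Shibuta's theorem.

As noted in \cite{Sh10}, repeated variables do no harm.

\begin{Lemma}\label{repeat}
Let $L$ be an ideal of a polynomial ring $R$ with a term order $\prec$. Partition the variables into classes so that the difference of two variables in a class lies in $L$. Let $R'$ be generated by the least variables of the classes. Then $\ini_\prec(L\cap R')=\ini_\prec(L)\cap R'$.
\end{Lemma}
\begin{proof}
Replacing each variable by the least one in its class maps $L$ into $L\cap R'$. It increases no monomial and fixes those in $R'$. So it preserves the initial term of $f\in L$ whenever that term lies in $R'$.
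\end{proof}

\section{Gr\"obner bases of contraction ideals}
\subsection{Normal factorizations}
Let $Y\subset[s]$. For $E\subset Y$ and $\ell\in\N$, let $[E]_\ell$ be the set of the $\min\{\ell,|E|\}$ smallest elements of $E$. The following facts are immediate.
\begin{itemize}
\item[(F1)] If $F=[E]_\ell$ and $F\subset E'\subset E$, then $F=[E']_\ell$.
\item[(F2)] If $|F|\le\ell$ and $F=[F\cup E_\nu]_\ell$ for all $\nu$, then $F=[F\cup\bigcup_\nu E_\nu]_\ell$.
\end{itemize}
The \emph{tail} of $u\in\N^Y$ is $u^-=u-e_{F(u)}$. We also regard it as a multiset of letters from $Y$, written as a word $u^-(1)\le u^-(2)\le\cdots$.

\begin{Definition}\label{rel}
For $u,v\in\N^Y$, write $u\lhd v$ if
\begin{enumerate}
\item $F(u)=[F(u)\cup F(v)]_{|u|}$;
\item $F(v)=[F(v)\cup F(u^-)]_{|v|}$;
\item each of the inequalities $u^-(t)\le v^-(t)$ and $v^-(t)\le u^-(t+1)$ holds whenever both of its sides are defined.
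\end{enumerate}
\end{Definition}
Note that $u\lhd u$ for every $u$.

\begin{Lemma}\label{normal}
Let $z\in\N^Y$ and $\ell_1,\dots,\ell_k\in\N$ with $|z|=\sum_j\ell_j$. There is exactly one sequence $u_1,\dots,u_k\in\N^Y$ with sum $z$ such that $|u_j|=\ell_j$ for all $j$ and $u_j\lhd u_l$ for all $j<l$. It is constructed as follows.
\begin{enumerate}
\item Put $z_1=z$, $F_j=[F(z_j)]_{\ell_j}$ and $z_{j+1}=z_j-e_{F_j}$.
\item Take a left-justified diagram with $\ell_j-|F_j|$ boxes in row $j$. Write the letters of $z_{k+1}$ into it in increasing order, column by column, from top to bottom in each column.
\end{enumerate}
Then $u_j$ has support $F_j$, and its tail is row $j$.
\end{Lemma}
\begin{proof}
The diagram has $|z_{k+1}|$ boxes. If row $j$ is non-empty, then $F_j=F(z_j)\supset F(z_{k+1})$. So adding row $j$ to $e_{F_j}$ gives a vector $u_j$ with the stated support and tail. Let $j<l$. Since $F_l\subset F(z_j)$ and $F(u_j^-)\subset F(z_l)$, conditions (1) and (2) for $u_j\lhd u_l$ follow from (F1). Condition (3) follows from the order of filling.

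Conversely, let $u_1,\dots,u_k$ be any sequence with the required properties. The vector $z-\sum_{l<j}e_{F(u_l)}$ has support
\[
F(u_j)\cup\bigcup_{l>j}F(u_l)\cup\bigcup_{l<j}F(u_l^-).
\]
By (F2) and conditions (1) and (2), the supports $F(u_j)$ satisfy the recursion defining $F_j$. So the tails fill the same diagram with the same letters. By condition (3), each column increases weakly downwards, and every entry of column $t$ is at most every entry of column $t+1$. This determines the filling.
\end{proof}

\subsection{A term order for nested configurations}
\begin{Notation}\label{notation}
Let $[s]=Y_1\sqcup\dots\sqcup Y_p$ be a partition into non-empty \emph{blocks}, and grade $S$ by $\deg y_c=e_i\in\Z^p$ for $c\in Y_i$. Write $\alpha(u)=\deg y^u$, and let $u^{(i)}$ be the restriction of $u\in\N^s$ to $Y_i$. Let $\A\subset\N^p\setminus\{0\}$ be finite and non-empty, and put
\[
\tA=\{u\in\N^s\mid\alpha(u)\in\A\}.
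\]
This set is admissible, with $\HH=\N\A$. We regard $P_\A$ as an ideal of $K[t_\alpha\mid\alpha\in\A]$ and fix a term order $\prec_0$ on this ring. For $u,v\in\tA$, write $u\lhd v$ if $u^{(i)}\lhd v^{(i)}$ for all $i$.
\end{Notation}

The \emph{type} of $u\in\tA$ is the pair $(\alpha(u),F(u))$. Order the types first by any fixed linear order on $\A$, and then by letting $F$ precede $F'$ when the least element of their symmetric difference lies in $F$. Given $E\subset[s]$ and $\alpha$, consider the subsets of $E$ with at most $\alpha_i$ elements in each $Y_i$. The first of them in this order is
\begin{equation}\label{greedy}
\bigcup_i\,[E\cap Y_i]_{\alpha_i}.
\end{equation}
Put
\[
\sigma(u)=\sum_{i,t}(u^{(i)})^-(t),\qquad \omega(u)=\sum_{i,t}t\cdot(u^{(i)})^-(t).
\]
Order $\tA$ linearly, first by type, then by increasing $\sigma$, and then arbitrarily.

To a monomial $M=x_{u_1}\cdots x_{u_k}$ with $u_1\le\dots\le u_k$ we attach four data:
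\begin{itemize}
\item[(i)] the monomial $\tau(M)=t_{\alpha(u_1)}\cdots t_{\alpha(u_k)}$, compared by $\prec_0$;
\item[(ii)] the sequence of types of $u_1,\dots,u_k$, compared lexicographically;
\item[(iii)] the integer $-\sum_j\omega(u_j)$;
\item[(iv)] the sequence $(u_1,\dots,u_k)$, compared lexicographically.
\end{itemize}
Let $M\prec M'$ if the first datum in which they differ is smaller for $M$. If (i) agrees, the sequences have equal length. For sorted sequences of equal length, being lexicographically smaller means having a lexicographically larger vector of multiplicities. Hence $\prec$ is compatible with multiplication, and it is a term order.

\begin{Proposition}\label{standard}
Let $u_1\le\dots\le u_k$ in $\tA$. The monomial $M=x_{u_1}\cdots x_{u_k}$ is standard if and only if $\tau(M)\notin\ini_{\prec_0}(P_\A)$ and $u_j\lhd u_l$ for all $j<l$.

Consequently, $\ini_\prec(P_{\tA})$ is generated by square-free monomials of degree two and by monomials $M$ for which $\tau(M)$ is a minimal generator of $\ini_{\prec_0}(P_\A)$.
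\end{Proposition}
\begin{proof}
Let $M$ be standard, and put $z=\sum_ju_j$. Every expression of $\alpha(z)$ as a sum of elements of $\A$ lifts to an expression of $z$ as a sum of elements of $\tA$. So $\tau(M)$ is standard, by (i).

Apply Lemma \ref{normal} in each block. We obtain $v_1,\dots,v_k$ with sum $z$, with $\alpha(v_j)=\alpha(u_j)$, and with $v_j\lhd v_l$ for $j<l$. Put $M'=x_{v_1}\cdots x_{v_k}$. Then $M\preceq M'$ and $\tau(M)=\tau(M')$. We show in three steps that $v_j=u_j$ for all $j$. We use that sorting a sequence does not increase it lexicographically.

Suppose that $F(v_l)=F(u_l)$ for all $l<j$. Then $F(u_j)$ is contained in the support $E$ of $z-\sum_{l<j}e_{F(v_l)}$, while $F(v_j)$ is the set \eqref{greedy} for $\alpha=\alpha(u_j)$. So the type of $v_j$ is at most that of $u_j$. Thus the type sequence of $(v_j)$ is lexicographically at most that of $(u_j)$. Since $M\preceq M'$, comparison (ii) forces equality.

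In each block, the tails of $(u_j)$ and of $(v_j)$ now fill the same diagram with the same letters. By the rearrangement inequality, a filling maximizes the sum of the products (column number)$\times$(letter) exactly when no letter exceeds a letter of a later column. The filling by $(v_j)$ has this property. By comparison (iii), so does the filling by $(u_j)$. Hence corresponding columns contain the same multisets of letters.

Finally, suppose that $v_l=u_l$ for all $l<j$. In each column that meets row $j$, the entry of $v_j$ is the least of the remaining letters. So $\sigma(v_j)\le\sigma(u_j)$, with equality only if $v_j=u_j$. Thus $(v_j)$ is lexicographically at most $(u_j)$, and comparison (iv) forces equality.

Conversely, let $M$ satisfy the two conditions, and let $M''$ be the standard monomial in its fiber. Then $\tau(M'')=\tau(M)$, since both are standard and they lie in the same fiber. So the sorted factors of $M$ and $M''$ have the same sequence of degrees $\alpha$. By the first part and the uniqueness in Lemma \ref{normal}, we get $M''=M$.

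The last assertion follows, since $u\lhd u$ for every $u$.
\end{proof}

\subsection{In case of square-free initial ideals}
\begin{Theorem}\label{nested}
In Notation \ref{notation}, let $I\subsetneq S$ be a $\Z^p$-graded ideal with a square-free initial ideal $J$. Assume the following.
\begin{itemize}
\item[$(*)$] If a minimal generator of $J$ involves the blocks $Y_i$ and $Y_{i'}$, then every $\alpha\in\A$ with $\alpha_{i}\ne0$ has $\alpha_{i'}\ne0$.
\end{itemize}
Let $d$ be the least non-zero entry of the vectors in $\A$. Put
\[
m_0=\delta(\ini_{\prec_0}(P_\A)),\qquad n=\dim S/I,\qquad n_i=\dim S_i/(I\cap S_i),
\]
where $S_i=K[y_c\mid c\in Y_i]$. Then $\phi_{\tA}^{-1}(I)$ has an initial ideal $J'$ with the following properties.
\begin{enumerate}
\item $\delta(J')\le\max\{2,m_0,\min\{\delta(J),n+2-d\}\}$.
\item If every non-zero entry $\alpha_i$ of every $\alpha\in\A$ satisfies $\alpha_i\ge n_i$, then $\delta(J')\le\max\{2,m_0\}$.
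\item If $\ini_{\prec_0}(P_\A)$ is square-free, then so is $J'$.
\end{enumerate}
\end{Theorem}
Condition $(*)$ holds if all entries of the vectors in $\A$ are positive, and in particular if $p=1$. It also holds if $I$ is generated by elements of the rings $S_i$.

\begin{proof}
Let $J'$ be given by Lemma \ref{contraction} for the order $\prec$ above. The minimal generators of $\ini_\prec(P_{\tA})$ are covered by Proposition \ref{standard}. So consider a critical monomial $M=x_{u_1}\cdots x_{u_k}$ with $u_1\le\dots\le u_k$. It is square-free and $k\le\delta(J)$. Assume that $k\ge3$, and take $b$ and $c_1,\dots,c_k$ as in \eqref{private}.

Let $Y_i$ be the block containing $c_2$, and put $\alpha=\alpha(u_1)$. Both $c_1$ and $c_2$ lie in $F(b)$, and $c_1\in F(u_1)$. So $\alpha_i\ne0$ by $(*)$. We have $u_1\lhd u_2$ and $c_2\in F(u_2)\setminus F(u_1)$. Condition (1) of Definition \ref{rel} therefore gives
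\[
|F(u_1)\cap Y_i|=\alpha_i\ge d .
\]
The monomial $y^{u_1+\dots+u_{k-1}}$ is not in $J$. Its support contains $F(u_1)$ and the $k-2$ further elements $c_2,\dots,c_{k-1}$. As $J$ is square-free and $\dim S/J=n$, this support has at most $n$ elements. Hence $k\le n+2-d$, which proves (1).

Since $I$ is graded, $J\cap S_i$ is an initial ideal of $I\cap S_i$. So the same support has at most $n_i$ elements in $Y_i$. It has at least $\alpha_i+1$ elements there, which is impossible under the hypothesis of (2).
\end{proof}

\subsection{In case of arbitrary initial ideals}
Let $J\subsetneq S$ be a monomial ideal, and let $a_i$ be the largest exponent of $y_i$ in a minimal generator of $J$. For $q\ge1$, put
\[
\rho_q(J)=\max\Bigl\{\sum_{i=1}^s\min\{z_i,\lceil a_i/q\rceil\}\ \Bigm|\ y^z\notin J\Bigr\}.
\]
If $J$ is square-free, then $\rho_q(J)\le\dim S/J$. In general, $\rho_2(J)\le s\lceil a/2\rceil$ with $a=\max_ia_i$. So the case $q=2$ of the next theorem contains the bound of \cite{Sh09}. The term order in the proof is a variant of the one proposed in \cite[Section 3]{ERT}.

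\begin{Theorem}\label{general}
Let $I\subsetneq S$ be a homogeneous ideal with an initial ideal $J$.
\begin{enumerate}
\item The ideal $\phi_d^{-1}(I)$ has an initial ideal of degree at most
\[
\max\{2,\min\{\delta(J),\rho_1(J)+2-d\}\}.
\]
\item If $q\ge2$ and $d\ge\rho_q(J)$, then $\phi_d^{-1}(I)$ has an initial ideal of degree at most $q$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $h_i=a_i$ for (1), and $h_i=\lceil a_i/q\rceil$ for (2). Identify $z\in\N^s$ with its set of \emph{slots} $\{(i,t)\mid 1\le t\le z_i\}$. Call $(i,t)$ \emph{low} if $t\le h_i$. Order the slots so that the low ones come first, and lexicographically within each of the two groups. If $|z|\ge d$, the first $d$ slots of $z$ form a vector $[z]_d\in\N^s_d$.

For $u,v\in\N^s_d$, let $u<v$ if the first slot in their symmetric difference belongs to $u$. Compare monomials first by degree, and then lexicographically by their sorted sequences of indices. This is a term order. A monomial $x_{u_1}\cdots x_{u_k}$ with $u_1\le\dots\le u_k$ is standard exactly when $u_j=[u_j+\dots+u_k]_d$ for all $j$. This is equivalent to
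\begin{equation}\label{pairs}
u_j=[u_j+u_l]_d\qquad\text{for all }j<l.
\end{equation}
Indeed, if $u_j\ne[u_j+\dots+u_k]_d$, then some slot $(i,(u_j)_i+1)$ of the sum precedes a slot of $u_j$, and it is already a slot of some $u_j+u_l$. The other implication is clear. Thus $\ker\phi_d$ has a quadratic initial ideal.

It remains to consider a critical monomial $x_{u_1}\cdots x_{u_k}$ with $u_1\le\dots\le u_k$ and $k\ge3$. Take $b$ and $c_j$ as in \eqref{private}.

(1) All slots of $b$ are low. By \eqref{private}, the number of low slots of $u_1+\dots+u_j$ strictly increases with $j$. In particular, $u_1+u_2$ has a low slot outside $u_1$. By \eqref{pairs}, all $d$ slots of $u_1$ are then low. So $u_1+\dots+u_{k-1}$ has at least $d+k-2$ low slots. The corresponding monomial is not in $J$, so $d+k-2\le\rho_1(J)$. We also know that $k\le\delta(J)$.

(2) For $j<l$, we have $y^{u_j+u_l}\notin J$. So $u_j+u_l$ has at most $d$ low slots, and by \eqref{pairs} they all belong to $u_j$. Hence $(u_j)_i<h_i$ implies $(u_l)_i=0$ for all $l>j$. Suppose that $k>q$. Then each entry $(u_1+\dots+u_q)_i$ is either at least $qh_i\ge a_i$, or equal to $(u_1+\dots+u_k)_i$. So $y^b$ divides $y^{u_1+\dots+u_q}$, a contradiction.
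\end{proof}

\subsection{The main theorem}
We return to an arbitrary $\Z^p$-grading of $S$.

\begin{Theorem}\label{main}
Let $\A$ be admissible, and let $I\subsetneq S$ be a graded ideal such that $L=\phi_\A^{-1}(I)$ is homogeneous. Put $n=\dim K[\A]/(I\cap K[\A])$. Fix initial ideals of $I$ and $P_\A$ of degree at most $m$, and let $J_L$ be the resulting initial ideal of $L$ in Lemma \ref{contraction}. Let $d\ge1$.
\begin{enumerate}
\item If the two fixed ideals are square-free, then $\phi_{d\A}^{-1}(I)$ has a square-free initial ideal of degree at most $\max\{2,\min\{m,n+2-d\}\}$.
\item In any case, $\phi_{d\A}^{-1}(I)$ has an initial ideal of degree at most
\[
\max\{2,\min\{m,\rho_1(J_L)+2-d\}\}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
By the discussion after Lemma \ref{contraction}, we have $\delta(J_L)\le m$, and $J_L$ is square-free in case (1). Let $\phi_d$ be the Veronese map into $K[x_u\mid u\in\A]$. For (1), apply Theorem \ref{nested} to $L$, with one block and with the outer set $\{d\}$, whose toric ideal is zero. For (2), apply Theorem \ref{general} to $L$. This gives the assertions for $\phi_d^{-1}(L)=(\phi_\A\circ\phi_d)^{-1}(I)$. The map $\phi_\A\circ\phi_d$ differs from $\phi_{d\A}$ only by repeated variables, so Lemma \ref{repeat} completes the proof.
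\end{proof}

\section{Optimality of the bound}
We first show that every weight vector on a large Veronese configuration selects a family of vectors that differ only in one variable each. We then use a theorem of Ne\v set\v ril and R\"odl to place such a family on a minimal generator of $I$.

\subsection{Sunflowers}
\begin{Proposition}\label{sunflower}
For all $d,k\ge1$ there is an $N$ with the following property. Let $X$ be a finite set with $|X|\ge N$, and let $w\colon\N^X_d\to\R$ be any function. Then there are $v\in\N^X$, an integer $a=d-|v|\ge1$, and a $k$-subset $E\subset X\setminus F(v)$ such that
\[
\sum_{c\in E'}w(v+ae_c)\le\sum_jw(u_j)
\]
whenever $E'\subset E$ and the vectors $u_j\in\N_d^X$ have sum $\sum_{c\in E'}(v+ae_c)$.
\end{Proposition}
\begin{proof}
Let $B,C\subset X$ be disjoint, and let $\lambda\in\R^{B\cup C}$. For $u\in\N_d^{B\cup C}$, put
\[
g(u)=w(u)-\lambda\cdot u,\qquad T(u)=F(u)\cap C,\qquad |u|_D=\sum_{c\in D}u_c .
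\]
Call $(B,C,\lambda)$ a \emph{$t$-stage} if
\begin{itemize}
\item[(a)] $g(u)\ge0$ unless $2\le|T(u)|\le t$;
\item[(b)] for each $c\in C$ there is a $u$ with $T(u)=\{c\}$ and $g(u)=0$.
\end{itemize}
Deleting elements of $C$ preserves these conditions. We get a $d$-stage by taking $B=\emptyset$, $C=X$ and $\lambda_c=w(de_c)/d$.

For $t\ge2$, we will turn a $t$-stage into a $(t-1)$-stage. The set $B$ gains fewer than $d$ elements, and the new $C$ is as large as we wish if the old one is large enough, independently of $w$.

This suffices. We reach a $1$-stage with $|B|\le d^2$ and $C$ large, and there $g\ge0$. By (b) and the pigeonhole principle, there are $v\in\N^B$, $a\ge1$ and $k$ elements $c\in C$ with $g(v+ae_c)=0$. The required inequality follows from $g\ge0$, because the $u_j$ are supported on $B\cup C$.

\smallskip
\emph{Step 1: tight sets.} For non-empty $D\subset C$, put
\[
\kappa(D)=\max\{-g(u)/|u|_C\mid\emptyset\ne T(u)\subset D\}.
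\]
This function is monotone in $D$, and it vanishes on singletons. Call $D$ \emph{tight} if $|D|\ge2$ and $\kappa(D)>\kappa(D')$ for all non-empty $D'\subsetneq D$. By (a), tight sets have at most $t$ elements.

By Ramsey's theorem we may shrink $C$ so that, for each $j$, either all $j$-subsets are tight or none is. If there are no tight sets, then $\kappa=0$ and we already have a $1$-stage. Otherwise, let $r$ be the largest size of a tight set. Every $D$ with $|D|\ge r$ then contains an $r$-subset $D_0$ with $\kappa(D_0)=\kappa(D)>0$.

For non-empty $B'\subset C$ and $c\in C\setminus B'$, put
\[
\gamma_c=\max\Bigl\{\frac{-g(u)-\kappa(B')|u|_{B'}}{u_c}\ \Bigm|\ c\in T(u)\subset B'\cup\{c\}\Bigr\}.
\]
By (b), we have $\gamma_c\ge0$. Suppose that $\kappa(B'\cup\{c\})>\kappa(B')$. A vector $u$ attaining $\kappa(B'\cup\{c\})$ has $1\le u_c\le d$ and $|u|_{B'}\ge1$. Substituting it gives
\begin{equation}\label{gamma}
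\gamma_c\ge\kappa(B'\cup\{c\})+\frac{\kappa(B'\cup\{c\})-\kappa(B')}{d}.
\end{equation}

\emph{Step 2: choice of $B'$.} We find a non-empty $B'\subset C$ with $|B'|<r$ and a large $C'\subset C\setminus B'$ such that every $t$-subset $D\subset C'$ satisfies
\begin{equation}\label{goal}
\max_{c\in D}\gamma_c\ge d\,\kappa(D)\qquad\text{or}\qquad\min_{c\in D}\gamma_c\ge\kappa(D).
\end{equation}
Order $C$ linearly. For $c_1<\dots<c_{2r-1}$, consider the ratio
\[
\kappa(\{c_r,\dots,c_{2r-1}\})\big/\kappa(\{c_1,\dots,c_r\}).
\]
By Ramsey's theorem, we may assume that it is always at least $d$, always at most $1/d$, or always strictly between these values.

In the first case, let $B'$ consist of the last $r-1$ elements of $C$, and put $C'=C\setminus B'$. Given $D$, take $D_0$ as in Step 1 and put $c=\max D_0$. The set $B'\cup\{c\}$ is tight, so \eqref{gamma} gives
\[
\gamma_c\ge\kappa(B'\cup\{c\})\ge d\,\kappa(D_0)=d\,\kappa(D).
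\]
The second case follows by reversing the order.

In the third case, let $f_1<\dots<f_{2r-2}$ be the last elements of $C$, and put $\mu=\kappa(\{f_{r-1},\dots,f_{2r-2}\})>0$. Let $D_0$ be an $r$-subset of the other elements. Comparing both sets with $\{\max D_0,f_1,\dots,f_{r-1}\}$, we get $\mu/d^2<\kappa(D_0)<d^2\mu$. Delete the $f_i$ from $C$, and put
\[
\eta=\frac{\mu}{2d^2(d+1)^d}.
\]
The number of intervals of length $\eta$ needed to cover $[0,d^2\mu]$ depends only on $d$. By Ramsey's theorem again, we may assume for each $j\le r$ that the values of $\kappa$ on $j$-subsets lie in $[\mu_j,\mu_j+\eta]$, where $\mu_j$ is their minimum. Put $\Delta_j=\mu_r-\mu_j\ge0$. Then $\Delta_r=0$ and $\Delta_1>\mu/d^2$.

There is a $j\in\{2,\dots,r\}$ with $\Delta_{j-1}\ge(d+1)(\Delta_j+\eta)$. Otherwise $\Delta_{j-1}+2\eta<(d+1)(\Delta_j+2\eta)$ for all these $j$, which gives $\Delta_1<2\eta(d+1)^{r-1}\le\mu/d^2$. Let $B'$ be any $(j-1)$-subset of $C$, and put $C'=C\setminus B'$. For $c\in C'$,
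\[
\kappa(B'\cup\{c\})-\kappa(B')\ge\Delta_{j-1}-\Delta_j-\eta\ge d(\Delta_j+\eta)>0 .
\]
By \eqref{gamma}, we get $\gamma_c\ge\mu_j+\Delta_j+\eta=\mu_r+\eta\ge\kappa(D)$ for every $t$-subset $D$. This proves \eqref{goal}.

\smallskip
\emph{Step 3: the new stage.} Define $\lambda'$ on $B\cup B'\cup C'$ by keeping $\lambda$ on $B$, subtracting $\kappa(B')$ on $B'$, and subtracting $\gamma_c$ at each $c\in C'$. The new function is
\[
g'(u)=g(u)+\kappa(B')|u|_{B'}+\sum_{c\in C'}\gamma_cu_c\ \ge\ g(u).
\]
Put $D=F(u)\cap C'$. If $D=\emptyset$, then $g'(u)\ge0$ by (a) and the definition of $\kappa(B')$. If $D=\{c\}$, then $g'(u)\ge0$ by the definition of $\gamma_c$, with equality for some such $u$.

Finally, let $|D|\ge t$. If $|T(u)|>t$, then $g'(u)\ge g(u)\ge0$. Otherwise $T(u)=D$ has $t$ elements, and \eqref{goal} gives
\[
g'(u)\ge-\kappa(D)|u|_D+\sum_{c\in D}\gamma_cu_c\ge0 .
\]
Hence $(B\cup B',C',\lambda')$ is a $(t-1)$-stage.
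\end{proof}

\subsection{A graph without large cliques}
Proposition \ref{sunflower} concerns a large set of variables, whereas monomials outside our ideal may involve only $n$ variables. The following parity construction, in the style of \cite{CFI}, lets us pass between the two by averaging.

\begin{Lemma}\label{parity}
Let $X$ be a finite linearly ordered set and $n\ge1$. There are a finite graph $\Gamma$ with no clique of size $n+1$, and a map $\pi$ from its vertices to $X$, with the following property. Call a clique a \emph{lift} of $D\subset X$ if $\pi$ maps it bijectively onto $D$. If $D'\subset D$ and $|D|\le n$, then all lifts of $D'$ extend to the same positive number of lifts of $D$.
\end{Lemma}
\begin{proof}
A vertex over $c\in X$ is a pair $(c,\beta)$. Here $\beta$ assigns an element $\beta(W,c')\in\Z/2\Z$ to each $(n+1)$-subset $W\subset X$ containing $c$ and each $c'\in W\setminus\{c\}$, subject to
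\[
\sum_{c'\in W\setminus\{c\}}\beta(W,c')=
\begin{cases}1&\text{if }c=\min W,\\0&\text{otherwise.}\end{cases}
\]
Join $(c,\beta)$ and $(c',\beta')$ if $c\ne c'$ and $\beta(W,c')=\beta'(W,c)$ for all $W\supset\{c,c'\}$.

A clique of size $n+1$ would be a lift of some $W$. Adding its $n+1$ equations for $W$ would give $0=1$.

Now fix a lift of $D'$, where $|D'|<n$, and let $c\notin D'$. Adjacency to this lift prescribes the values $\beta(W,c')$ with $c'\in D'$. For each $W\ni c$, this leaves $n-|W\cap D'|\ge1$ free values and one equation. So the number of extensions to $D'\cup\{c\}$ is positive and independent of the lift. The lemma follows by induction.
\end{proof}

\subsection{The lower bound}
A \emph{clique} of a $k$-uniform hypergraph is a set of vertices all of whose $k$-subsets are edges. A hypergraph is \emph{ordered} if its vertices are linearly ordered. We use the following special case of the Ne\v set\v ril--R\"odl theorem.

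\begin{Theorem}[\cite{NR1}, \cite{NR2}]\label{NR}
Let $2\le k\le n$ and $q\ge1$. Let $H_0$ be a finite ordered $k$-uniform hypergraph with no clique of size $n+1$. Then there is another such hypergraph $H$ with the following property. For every colouring of the $n$-cliques of $H$ with $q$ colours, $H$ contains an induced, order-preserving copy of $H_0$ all of whose $n$-cliques have the same colour.
\end{Theorem}

\begin{Theorem}\label{optimal}
Let $d\ge1$, $m\ge2$ and $n\ge1$, and put $k=\max\{2,\min\{m,n+2-d\}\}$. There is an ideal $I$ in a polynomial ring $S$, generated by square-free monomials of degree $k$ and with $\dim S/I\le n$, such that every initial ideal of $\phi_d^{-1}(I)$ has a minimal generator of degree $k$.
\end{Theorem}
\begin{proof}
If $k=2$ or $d=1$, take $I=\langle y_1\cdots y_k\rangle\subset K[y_1,\dots,y_k]$. Then $\phi_d^{-1}(I)$ is a monomial ideal with the minimal generator $x_{de_1}\cdots x_{de_k}$. So assume that $k\ge3$ and $d\ge2$. Decreasing $n$ if necessary, we may assume that $n=k+d-2$. In particular $n\ge k$ and $n\ge d$.

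\smallskip
\emph{The ideal.} Take an ordered set $X$ with $|X|\ge\max\{N,n+1\}$, where $N$ is given by Proposition \ref{sunflower}. Take $\Gamma$ from Lemma \ref{parity}, and order its vertices so that $\pi$ is weakly increasing. Let $H_\Gamma$ be the hypergraph whose edges are the $k$-cliques of $\Gamma$. For each $k$-subset $U\subset[n+1]$, let $H_U$ be the hypergraph on $[n+1]$ whose edges are all $k$-subsets except $U$.

Let $H_0$ be the disjoint union of $H_\Gamma$ and all the $H_U$, ordered one after another. It has no clique of size $n+1$. Let $q$ be the number of linear orders on the set of monomials of degree $k-1$ in the variables $x_u$, $u\in\N^n_d$. Take $H$ from Theorem \ref{NR}, with vertex set $[s]$.

Let $I\subset S$ be generated by the monomials $y^{e_U}$, where $U$ runs over the $k$-subsets of $[s]$ that are not edges of $H$. A monomial is outside $I$ exactly when its support is a clique. Hence $\dim S/I\le n$.

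\smallskip
\emph{Averaging.} Let $\prec$ be any term order on $K[x_u\mid u\in\N^s_d]$. For an $n$-clique $Z$ of $H$, restrict $\prec$ to the monomials of degree $k-1$ in the variables $x_u$ with $F(u)\subset Z$. Transport this order along the increasing bijection $Z\to[n]$, and take the result as the colour of $Z$. Fix a copy of $H_0$ in $H$ all of whose $n$-cliques have the same colour $\prec_*$.

Choose real weights $w(u)$ for the variables that order the finitely many monomials of degree $k-1$ strictly, in the same way as $\prec$; see \cite[Lemma 3.1.1]{HH}. For $u\in\N^X_d$, each lift of $F(u)$ to our copy of $\Gamma$ transports $u$ to a vector in $\N^s_d$. Let $\bar w(u)$ be the mean of the weights of these vectors.

Let $D\subset X$ with $|D|=n$. By Lemma \ref{parity}, for every $u$ supported on $D$ we can also compute $\bar w(u)$ as a mean over the lifts of $D$. Each of these lifts has colour $\prec_*$, and $\pi$ is increasing on it. Therefore $\bar w$ orders the monomials of degree $k-1$ supported on $D$ strictly, according to $\prec_*$.

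\smallskip
\emph{The generator.} Apply Proposition \ref{sunflower} to $\bar w$, and obtain $v$, $a$ and $E$. Since $|F(v)|+k\le n+1$, there is an $(n+1)$-subset $W\subset X$ containing $F(v)\cup E$. Identify $W$, preserving order, with the vertex set of our copy of $H_U$, where $U$ is chosen to correspond to $E$. Consider the monomial
\[
M=\prod_{c\in E}x_{v+ae_c}.
\]
The support of $\phi_d(M)$ contains the non-edge $E$, so $M\in\phi_d^{-1}(I)$.

Let $c\in E$ and $M_c=M/x_{v+ae_c}$. The whole fiber of $M_c$ is supported on $W\setminus\{c\}$, which is an $n$-clique of colour $\prec_*$. In particular, $\phi_d(M_c)\notin I$. By Proposition \ref{sunflower}, $M_c$ minimizes $\bar w$ in its fiber. So it is least in its fiber for $\prec_*$, and hence for $\prec$.

If a polynomial in $\phi_d^{-1}(I)$ involves $M_c$, then it involves another monomial of the same fiber, because $I$ is a monomial ideal. That monomial is larger than $M_c$. Thus $M_c\notin\ini_\prec(\phi_d^{-1}(I))$ for every $c\in E$, and $M$ is a minimal generator of degree $k$.
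\end{proof}

\begin{Remark}
These ideals satisfy $\rho_1(I)\le n$, so Theorem \ref{general} (1) is optimal as well. Eisenbud--Reeves--Totaro \cite[Section 3]{ERT} asked for the best degree bound for Veronese subrings in terms of $m$. In the given coordinates, Theorem \ref{optimal} shows that for every $d$ the best bound independent of the dimension is Shibuta's $\max\{2,m\}$. Their question allows changes of coordinates, and we do not settle it in that form.
\end{Remark}

\section{Applications}
\subsection{Veronese configurations}
We record the answer to the question in \cite{Sh09}.

\begin{Corollary}\label{veronese}
Let $I\subsetneq S$ be a homogeneous ideal with a square-free initial ideal, and put $n=\dim S/I$. Then $\phi_d^{-1}(I)$ has a square-free quadratic initial ideal for every $d\ge\max\{1,n\}$.

On the other hand, for each $n\ge2$ there is an ideal $I$ generated by square-free cubic monomials, with $\dim S/I=n$, such that $\phi_{n-1}^{-1}(I)$ has no quadratic initial ideal.
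\end{Corollary}
\begin{proof}
The first assertion is Theorem \ref{nested} with $p=1$ and $\A=\{d\}$. The second is Theorem \ref{optimal} with $m=3$ and $d=n-1$. The dimension of that example cannot be less than $n$, by the first assertion.
\end{proof}

\subsection{Generalized nested configurations}
We use Notation \ref{notation}. Let $\B=(b_1,\dots,b_s)$ be a list of integer vectors whose toric ideal $P_\B\subset S$ is $\Z^p$-graded, and let $\B_i=(b_c\mid c\in Y_i)$. The generalized nested configuration of \cite{Sh10} is
\[
\A[\B_1,\dots,\B_p]=\Bigl\{\sum_{c}u_cb_c\ \Bigm|\ u\in\tA\Bigr\}.
\]
The nested configurations of \cite{AHOT} are the case where the $\B_i$ lie in complementary coordinate subspaces. Unlike the results of \cite{AHOT}, \cite{OH} and \cite{Sh10}, the next statement needs no bound on the degree of the initial ideal of $P_\B$.

\begin{Corollary}\label{nestedcor}
Suppose that $P_\A$ has a square-free quadratic initial ideal and that $P_\B$ has a square-free initial ideal. Assume one of the following.
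\begin{enumerate}
\item We have $\alpha_i\ge\dim K[\B_i]$ for all $\alpha\in\A$ and all $i$.
\item The $\B_i$ lie in complementary coordinate subspaces, and $\alpha_i\ge\dim K[\B_i]$ whenever $\alpha\in\A$ and $\alpha_i\ne0$.
\end{enumerate}
Then the toric ideal of $\A[\B_1,\dots,\B_p]$ has a square-free quadratic initial ideal.
\end{Corollary}
\begin{proof}
Put $I=P_\B$. Then $n_i=\dim K[\B_i]\ge1$. In case (1) all entries $\alpha_i$ are positive, and in case (2) the ideal $I$ is generated by the ideals $P_{\B_i}$. So $(*)$ holds in both cases. By Theorem \ref{nested} (2) and (3), the ideal $\phi_{\tA}^{-1}(P_\B)$ has a square-free quadratic initial ideal. Now remove repeated variables by Lemma \ref{repeat}.
\end{proof}

\subsection{Dilations of lattice polytopes}
A triangulation is \emph{flag} if all of its minimal non-faces have two elements. We use two known results.

The first is the correspondence in \cite[Theorem 8.3 and Corollary 8.9]{St}. The square-free initial ideals of a homogeneous toric ideal $P_\B$ are exactly the Stanley--Reisner ideals of the regular triangulations of $\B$ that are unimodular with respect to $\Z\B$.

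The second is the Knudsen--Mumford--Waterman theorem \cite{KKMS}; see also \cite[Section 4]{HPPS}. For every lattice polytope $Q$, there is an integer $c\ge1$ such that $cQ$ has a regular unimodular triangulation.

\begin{Theorem}\label{polytope}
Let $Q\subset\R^D$ be a lattice polytope of dimension $D$.
\begin{enumerate}
\item Suppose that $Q$ has a regular unimodular triangulation. Then for every $d\ge1$, the polytope $dQ$ has one whose minimal non-faces have at most $\max\{2,D+3-d\}$ elements. For $d\ge D+1$ this triangulation is flag.
\item In general, there is a $c\ge1$ such that $cdQ$ has a regular unimodular flag triangulation for every $d\ge D+1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Put $\B=(Q\cap\Z^D)\times\{1\}$. Then $P_\B$ has a square-free initial ideal, and $\dim K[\B]=D+1$. Since $Q$ is a union of unimodular simplices, we have $d\B=(dQ\cap\Z^D)\times\{d\}$, and the differences of the points of $d\B$ generate $\Z^D\times\{0\}$.

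Apply Theorem \ref{nested} with $p=1$, $\A=\{d\}$ and $I=P_\B$, and then Lemma \ref{repeat}. We find that $P_{d\B}$ has a square-free initial ideal of degree at most $\max\{2,D+3-d\}$. This is the Stanley--Reisner ideal of the required triangulation.

(2) Apply (1) to a dilation $cQ$ given by the Knudsen--Mumford--Waterman theorem.
\end{proof}

Liu \cite{Liu} proved that all sufficiently large dilations of a lattice polytope have unimodular triangulations. Part (2) treats only the multiples of $c$, and we do not know whether all sufficiently large dilations have flag ones. We also do not claim that $D+1$ is optimal for polytopes, since the examples of Theorem \ref{optimal} are not toric.

\begin{thebibliography}{99}
\bibitem{AHOT}
S. Aoki, T. Hibi, H. Ohsugi, A. Takemura, Gr\"obner bases of nested configurations, J. Algebra {\bf 320} (2008), 2583--2593.
\bibitem{ABJ}
C. A. Athanasiadis, J.-M. Brunink, M. Juhnke-Kubitzke, Combinatorics of antiprism triangulations, Discrete Comput. Geom. {\bf 68} (2022), 72--106.
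\bibitem{BR}
M. Brun, T. R\"omer, Subdivisions of toric complexes, J. Algebraic Combin. {\bf 21} (2005), 423--448.
\bibitem{CFI}
J.-Y. Cai, M. F\"urer, N. Immerman, An optimal lower bound on the number of variables for graph identification, Combinatorica {\bf 12} (1992), 389--410.
\bibitem{ERT}
D. Eisenbud, A. Reeves, B. Totaro, Initial ideals, Veronese subrings, and rates of algebras, Adv. Math. {\bf 109} (1994), 168--187.
\bibitem{HPPS}
C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos, Existence of unimodular triangulations---positive results, Mem. Amer. Math. Soc. {\bf 270} (2021), no. 1321.
\bibitem{HH}
J. Herzog, T. Hibi, \textit{Monomial Ideals}, Grad. Texts in Math. 260, Springer, 2011.
\bibitem{KKMS}
G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \textit{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem{Liu}
G. Liu, Unimodular triangulations of sufficiently large dilations, arXiv:2112.04654.
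\bibitem{NR1}
J. Ne\v set\v ril, V. R\"odl, Partitions of finite relational and set systems, J. Combin. Theory Ser. A {\bf 22} (1977), 289--312.
\bibitem{NR2}
J. Ne\v set\v ril, V. R\"odl, Ramsey classes of set systems, J. Combin. Theory Ser. A {\bf 34} (1983), 183--201.
\bibitem{OH}
H. Ohsugi, T. Hibi, Toric rings and ideals of nested configurations, J. Commut. Algebra {\bf 2} (2010), 187--208.
\bibitem{Sh09}
T. Shibuta, Toric ideals for high Veronese subrings of toric algebras, arXiv:0906.5129.
\bibitem{Sh10}
T. Shibuta, Gr\"obner bases of contraction ideals, arXiv:1010.5768 (version of October 2010).
\bibitem{St}
B. Sturmfels, \textit{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.
\end{thebibliography}
\end{document}
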